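# Faster Removal of Connected Obstacles in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can two given points in the plane be joined by a curve that meets at most $k$ of a given set of connected obstacles? Eiben and Lokshtanov solved this problem in time $k^{O(k^3)}n^{O(1)}$, and Kumar et al. improved the bound to $2.3146^kn^{O(1)}$. We give a deterministic algorithm with running time $1.5214^kn^{O(1)}$. We also prove that the base can be made arbitrarily close to $1$ if and only if the Exponential Time Hypothesis fails. The recently announced subexponential algorithms for 3-SAT therefore transfer to this problem.

## 1 Introduction

An instance of **Connected Obstacle Removal** consists of two points $s,t$ in the plane, a collection of connected obstacles, and an integer $k$. The question is whether some curve from $s$ to $t$ meets at most $k$ obstacles. The problem is known as Barrier Resilience in sensor networks and as Minimum Constraint Removal in motion planning. It is NP-hard and admits a constant-factor approximation [13].

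Eiben and Lokshtanov [5] showed that the problem is fixed-parameter tractable, with running time $k^{O(k^3)}n^{O(1)}$, where $n$ is the size of the instance. Kumar, Lokshtanov, Saurabh, Suri and Xue [14] reduced it to Odd Cycle Transversal and obtained $2.3146^kn^{O(1)}$. This is the best previous bound we know of. Our first result halves its exponent.

**Theorem 1.1.** *Connected Obstacle Removal has a deterministic algorithm with running time $1.5214^kn^{O(1)}$.*

How small can the base be? The Exponential Time Hypothesis (ETH) asserts that, for some $\delta>0$, 3-SAT on $m$ variables has no deterministic $2^{\delta m}m^{O(1)}$ time algorithm. Our second result shows that this is the only obstruction.

**Theorem 1.2.**

*(a) Connected Obstacle Removal can be solved deterministically in time $2^{\varepsilon k}n^{O(1)}$ for every $\varepsilon>0$ if and only if ETH fails.*

*(b) If 3-SAT can be solved deterministically in time $2^{O(m\log\log m/\sqrt{\log m})}$, then Connected Obstacle Removal can be solved deterministically in time $2^{O(k\log\log k/(\log k)^{1/4})}n^{O(1)}$.*

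*Both upper bounds also hold for Odd Cycle Transversal.*

Two recent preprints announce that ETH is false [1, 18]. The premise of (b) is the rate adopted by Kundu et al. [15] in their study of the consequences of these announcements. None of our proofs uses [1, 18]: Theorem 1.1 is unconditional, and the running times in Theorem 1.2 hold if the stated SAT algorithms exist.

We work with the equivalent graph problem **Colored Path$^\star$** from [5]. Its input is a planar graph $G$, vertices $s,t$, an integer $k$, and a set $\chi(v)\subseteq C$ of colors for each vertex $v$. For each color, the vertices carrying it induce a connected subgraph. We seek an $s$-$t$ path whose vertices carry at most $k$ colors in total. We put $n=|V(G)|+|C|$.

**Related Work in Parameterized Algorithms, and Remaining Barriers.** The first parameterized algorithms treated fat obstacles of bounded ply [11] and graphs of bounded treewidth [4]. Eiben and Kanj [4] also proved an ETH lower bound, so the new part of Theorem 1.2(a) is the algorithm. Kundu et al. [15] transfer fast SAT algorithms to Vertex Cover, $d$-Hitting Set, Feedback Vertex Set and other problems. We are not aware of such a transfer for Odd Cycle Transversal. For Vertex Cover they obtain $\sqrt{\log k}$ where (b) has $(\log k)^{1/4}$, and we do not close this gap.

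Theorem 1.2 rests on a refinement of the cut-covering lemma of Kratsch and Wahlström [12]. That lemma finds $O(p^3)$ vertices of a digraph containing a minimum cut between any two subsets of $p$ terminals. He, Li and Wahlström [7] achieved $O(p^2)$ for acyclic digraphs. We show that $2^{\varepsilon p}$ sets of size $O_\varepsilon(p)$ suffice. Our proof also gives a single set of size $O(p^2)$ in every digraph.

### 1.1 Overview of the Algorithms

As in [14], we first turn the instance into a signed graph, from which $k$ vertices must be deleted to make it balanced. This problem can be solved in time $2.3146^\mu n^{O(1)}$, where $\mu$ is the gap between the optimum and a linear relaxation [16]. Initially the relaxation has value zero.

Planarity lets us raise this value. A chain of obstacles leading from $s$ to $t$ acts as a wall that every separating cycle must touch. If we fix the labels along a wall that the solution leaves intact, then the relaxation rounds to a solution of at most twice its value, so $\mu\le k/2$. A factor-two rounding is used in the same way for Multiway Cut in [3]. Our difficulty is that the solution may break every wall. We show that a subexponential amount of branching makes the breaks harmless.

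For Theorem 1.2, iterative compression [19] expresses an optimal solution as a minimum cut between unknown subsets of $O(k)$ terminals. We compute few small *containers*, one of which contains such a cut. Searching one container is a 3-SAT instance with few variables.

## 2 Preliminaries

**Signed Graphs.** A *signed graph* $H$ has a sign $\sigma(e)\in\{\pm1\}$ on each edge, and may have parallel edges. A labeling $\lambda:V(H)\to\{\pm1\}$ is *consistent* if $\lambda(u)=\sigma(e)\lambda(v)$ for every edge $e=uv$. The graph is *balanced* if it has a consistent labeling, or equivalently if the signs on every cycle have product $+1$.

A *solution* is a set $S$ such that $H-S$ is balanced, and $\operatorname{oct}(H)$ is the minimum size of a solution. Odd Cycle Transversal is the case in which all signs are negative. We write $N(U)$ and $N[U]$ for open and closed neighborhoods. Two vertices $a,b$, possibly equal, are *poles* of $H$ if $H-N[P]$ is balanced for every $a$-$b$ path $P$.

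**Colored Path$^\star$.** We discard the components of $G$ not containing $s$. We also remove the colors of $s$ and $t$ and decrease $k$ accordingly. So we may assume that $G$ is a connected plane graph, $s\ne t$, and $\chi(s)=\chi(t)=\emptyset$.

The next lemma is the reduction of [14], with the additional statement about poles.

**Lemma 2.1.** *In polynomial time, Colored Path$^\star$ reduces to deciding whether $\operatorname{oct}(H)\le k'$, where $k'\le k$ and $H$ is a signed graph. Every connected induced subgraph of $H$ has poles, and they can be found in polynomial time.*

*Proof.* Place a new vertex in each face of $G$ and join it to every corner of that face. The new edges form a plane multigraph $\Gamma$, and each face of $\Gamma$ contains exactly one edge of $G$. Let $\Gamma_c$ consist of the edges of $\Gamma$ at vertices with color $c$. It is connected, because adjacent vertices of $G$ share a face. For $K\subseteq C$ put $\Gamma_K=\bigcup_{c\in K}\Gamma_c$.

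An $s$-$t$ path of $G$ avoiding the colors in $K$ is a curve avoiding $\Gamma_K$. Conversely, take an $s$-$t$ curve in general position that avoids $\Gamma_K$. It traverses a sequence of faces of $\Gamma$, and the edges of $G$ in consecutive faces share an endpoint with no color in $K$. This yields an $s$-$t$ walk avoiding $K$. So $K$ can be avoided exactly when $\Gamma_K$ does not separate $s$ from $t$.

Fix an $s$-$t$ curve in general position. Make an edge of $\Gamma_C$ negative if the curve crosses it an odd number of times, and positive otherwise. A subgraph separates $s$ from $t$ exactly when one of its cycles does, that is, exactly when it is unbalanced.

If $\Gamma_c$ is unbalanced, every path uses $c$, so we remove $c$ and decrease $k$. For each remaining color, fix a consistent labeling $p_c$ of $\Gamma_c$. Let $H$ have these colors as vertices. For each common vertex $x$ of $\Gamma_c$ and $\Gamma_d$, with $c\neq d$, add an edge $cd$ of sign $p_c(x)p_d(x)$. As each $\Gamma_c$ is connected, the consistent labelings of $\Gamma_K$ are exactly the maps $x\mapsto\lambda(c)p_c(x)$ with $\lambda$ consistent on $H[K]$. This proves the reduction.

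Now let $H[K]$ be connected, and let $F_s,F_t$ be the faces of $\Gamma_K$ containing $s,t$. Choose $a,b\in K$ such that $\Gamma_a$ meets the boundary of $F_s$ and $\Gamma_b$ meets the boundary of $F_t$. For an $a$-$b$ path $P$ in $H[K]$, the set $F_s\cup\Gamma_{V(P)}\cup F_t$ is connected and disjoint from $\Gamma_{K\setminus N[P]}$. Hence $H[K]-N[P]$ is balanced. ∎

**The Linear Relaxation.** A *relaxed labeling* $I$ assigns to each vertex $v$ a closed interval $I_v$, possibly a single point, with endpoints in $\{-1,0,1\}$. We require $I_u\cap\sigma(e)I_v\ne\emptyset$ for every edge $e=uv$. The *support* of $I$ is $\{v:I_v\ne\{0\}\}$, and its cost on a vertex set $U$ is
$$f_U(I)=\tfrac12\sum_{v\in U}\operatorname{length}(I_v).$$
We call $I$ *integral* if no endpoint is $0$. An integral $I$ encodes a solution $S=\{v:I_v=[-1,1]\}$ together with a consistent labeling of $H-S$.

A *pinning* $\rho$ assigns labels $\pm1$ to some of the vertices. We say that $I$ *respects* $\rho$ if $I_v=\{\rho(v)\}$ for every pinned $v$. Let $\ell_U(\rho)$ be the minimum of $f_U$ over relaxed labelings respecting $\rho$, and let $\operatorname{opt}_U(\rho)$ be the minimum over integral ones. Both are $\infty$ if $\rho$ violates an edge. We omit $U$ when $U=V(H)$.

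Lokshtanov et al. [16] showed how to find a vertex cover of size at most $\kappa$, if one exists, in time $2.3146^{\kappa-\kappa^*}n^{O(1)}$, where $\kappa^*$ is the fractional vertex cover number. We use this in the following form.

**Lemma 2.2.** *The value $\ell_U(\rho)$ can be computed in polynomial time. If it is finite, then for any $\mu\ge0$ we can, in time $2.3146^\mu n^{O(1)}$, either find an integral labeling attaining $\operatorname{opt}_U(\rho)$ or conclude that $\operatorname{opt}_U(\rho)-\ell_U(\rho)>\mu$.*

*Proof.* Unpinned vertices outside $U$ may take $[-1,1]$ at no cost. For unpinned $v\in U$ write $I_v=[2x_{v,+}-1,\,1-2x_{v,-}]$, so that $v$ costs $1-x_{v,+}-x_{v,-}$. The constraints are
$$x_{v,+}+x_{v,-}\le1,\qquad x_{u,i}+x_{v,-\sigma(e)i}\le1\quad(e=uv,\ i=\pm),\tag{1}$$
together with $x_{v,-\sigma(e)\rho(u)}=0$ for each edge $e$ from $v$ to a pinned vertex $u$. After discarding the variables forced to zero, this is the independent set relaxation of a graph. It has a half-integral optimum [17], and its integral points correspond to integral labelings. Thus $\operatorname{opt}_U-\ell_U$ is the vertex cover number of that graph minus its fractional vertex cover number, and [16] applies. ∎

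## 3 A $1.5214^kn^{O(1)}$ Algorithm for Colored Path$^\star$

Assume $k\ge1$, and put $g=k^{1/3}$ and $r=\lceil k^{2/3}\rceil$. A path $P$ of $H$ has exactly two labelings that are consistent along its edges. We call $P$ *heavy* for $\rho$ if adding either of them to $\rho$ raises $\ell$ by more than $g$. A conflict with $\rho$ counts as an infinite increase. Otherwise $P$ is *light*. These terms also apply to single vertices, and pinned vertices are light.

A light path $P$ has a *witness*: a relaxed labeling that respects $\rho$, has cost at most $\ell(\rho)+g$, and contains $N[P]$ in its support. Indeed, if $I_v=\{\pm1\}$, then the interval of each neighbor of $v$ contains $1$ or $-1$.

The main lemma of this section handles instances without heavy vertices.

**Lemma 3.1.** *Let $H$ be a connected signed graph with given poles, and let $\rho$ be a pinning for which every vertex is light. There is an algorithm with running time $2.3146^{k/2}\,2^{O(k^{2/3})}n^{O(1)}$ that returns a solution or nothing. It returns a minimum solution whenever some minimum solution $S$ has $|S|\le k$ and $\rho$ extends to a consistent labeling of $H-S$.*

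### 3.1 Algorithm assuming Lemma 3.1

We apply Lemma 2.1 and call Algorithm 1 with $X$ and $\rho$ empty. Here $\ell$ and heaviness refer to $H-X$.

> **Algorithm 1**, with input $(X,\rho)$.
> 1. If $|X|+\ell(\rho)>k$, abandon this branch.
> 2. If a vertex $v$ is heavy, branch three ways: add $v$ to $X$, pin $v$ to $+1$, or pin $v$ to $-1$.
> 3. Otherwise apply Lemma 3.1 to every component of $H-X$. If every call succeeds and the returned sets together with $X$ have at most $k$ vertices, output their union.

*Proof of Theorem 1.1.* Every output is a solution of size at most $k$. Conversely, let $S$ be a minimum solution with $|S|\le k$, and let $\lambda$ be consistent on $H-S$. Follow the branch that deletes vertices of $S$ and pins other vertices according to $\lambda$. It is never abandoned, so it reaches Step 3.

There $X\subseteq S$, so $S$ restricts to a minimum solution of each component of $H-X$. Since $\ell$ is additive over components, every vertex is light within its component. Each component has poles by Lemma 2.1. Hence Step 3 outputs a solution.

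Consider the quantity $|X|+\ell(\rho)$. Deleting $v$ does not decrease it, because $v$ can be given the interval $[-1,1]$ at cost $1$. Pinning increases it by more than $g$. Thus a branch contains at most $k+1$ deletions and $k/g+1$ pins, and the search tree has $2^{O(k^{2/3}\log k)}$ nodes. The bound follows from $\sqrt{2.3146}<1.5214$. ∎

### 3.2 Proof of Lemma 3.1

#### 3.2.1 Sketch of the Proof

We cut $H$ into three parts by removing $O(r)$ vertices. Two parts have optimum at most $k/2$. The third is crossed by $r$ internally disjoint walls, and the solution breaks one of them at most $g$ times in its interior. We pin the intact heavy stretches of this wall and cover the rest with $O(g)$ light paths. Merging their witnesses gives a cheap relaxed labeling whose support contains the neighborhood of the whole wall. Rounding it bounds the gap of the third part.

#### 3.2.2 Walls and Witnesses

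**Lemma 3.2.** *Let $H$ be connected, with given poles and with $\operatorname{oct}(H)\le k$. In time $2.3146^{k/2}n^{O(1)}$ we can find a partition $(L,M,R,Y)$ of $V(H)$ and paths $Q_1,\dots,Q_r$, not necessarily distinct, such that:*

1. *$|Y|\le2r$, and no edge joins two of the sets $L,M,R$;*
2. *$\operatorname{oct}(H[L])\le k/2$ and $\operatorname{oct}(H[R])\le k/2$;*
3. *the paths have their ends in $Y$, and their interiors are pairwise disjoint subsets of $M$;*
4. *$H[M]-N[Q_i]$ is balanced for every $i$.*

*Proof.* Temporarily attach pendant vertices $a^*,b^*$ to the poles $a,b$. We maintain disjoint, nonadjacent, connected sets $L\ni a^*$ and $R\ni b^*$ that satisfy (2) and have at most $r$ neighbors each. Initially $L=\{a^*\}$ and $R=\{b^*\}$. Put $Y=N(L)\cup N(R)$, and let $M$ be the set of remaining vertices.

If $N(L)$ and $N(R)$ intersect or are adjacent, a path with at most two vertices joins them, and we use it as every $Q_i$. Otherwise Menger's theorem gives one of two outcomes. Either there are $r$ paths from $N(L)$ to $N(R)$ as in (3), and we stop. Or a set $Z\subseteq M$ with $|Z|<r$ separates $N[L]$ from $N[R]$.

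In the second case let $L'\supsetneq L$ and $R'\supsetneq R$ be the components of $H-Z$ containing $L$ and $R$. They are disjoint, so one of them has $\operatorname{oct}$ at most $k/2$. We find it using Lemma 2.2 with no pins, replace $L$ by $L'$ or $R$ by $R'$ accordingly, and repeat. There are at most $n$ repetitions.

At the end, $L\cup Q_i\cup R$ contains an $a$-$b$ path $P$. Since $N[P]\cap M\subseteq N[Q_i]$, property (4) holds. Finally we discard $a^*$ and $b^*$. ∎

The next lemma is a form of the bisubmodularity that underlies half-integral relaxations [9].

**Lemma 3.3.** *If $I$ and $I'$ respect $\rho$, then some relaxed labeling $J$ respects $\rho$, has as its support the union of their supports, and satisfies*
$$f(J)\le f(I')+2\bigl(f(I)-\ell(\rho)\bigr).$$

*Proof.* Let $K_v=2I_v+I'_v$ be the Minkowski sum. These intervals have integer endpoints in $[-3,3]$ and satisfy the edge conditions. For $\theta\in\{1,2,3\}$, let $h_\theta(x)$ be the sign of $x$ if $|x|\ge\theta$, and $0$ otherwise. Obtain $K^\theta_v$ by applying $h_\theta$ to both endpoints of $K_v$.

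Each $h_\theta$ is odd and nondecreasing, so each $K^\theta$ is a relaxed labeling. It respects $\rho$, because $K_v=\{3\rho(v)\}$ for pinned $v$. Since $h_1+h_2+h_3$ is the identity on the integers in $[-3,3]$,
$$f(K^1)+f(K^2)+f(K^3)=2f(I)+f(I').$$
Take $J=K^1$ and use $f(K^2),f(K^3)\ge\ell(\rho)$. Finally, $J_v=\{0\}$ holds exactly when $K_v=\{0\}$, that is, when $I_v=I'_v=\{0\}$. ∎

#### 3.2.3 Finishing the Proof

*Proof of Lemma 3.1.* Run the procedure of Lemma 3.2. If it gets stuck, then $\operatorname{oct}(H)>k$ and we return nothing. Otherwise put $\mu=k/2+3r+2g(2g+3)$, run Algorithm 2 for each $Q\in\{Q_1,\dots,Q_r\}$, and return the smallest candidate.

> **Algorithm 2**, with input $Q$.
> 1. Set $\rho'=\rho$, and let $P$ be the interior of $Q$.
> 2. While $P$ has a prefix that is heavy for $\rho'$, remove the shortest such prefix $P'$ from $P$ and branch three ways: add one of the two labelings of $P'$ to $\rho'$, or declare $P'$ *broken*. Abandon the branch if $\ell(\rho')>k$ or more than $g$ prefixes are broken.
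> 3. For each extension $\rho''$ of $\rho'$ that pins any further vertices of $Y$, apply Lemma 2.2 with $\rho''$ and $\mu$ to each $U\in\{L,M,R\}$.
> 4. If all three calls succeed, form a candidate from the unpinned vertices of $Y$ and the vertices that each call deletes in its own set $U$.

Every candidate is a solution, because the three labelings respect $\rho''$ and no edge joins two parts. Step 2 branches at most $k/g+g+2$ times along any branch, and Step 3 tries at most $3^{2r}$ extensions. This gives the running time.

Let $S$ be as in the statement, and let $\lambda\supseteq\rho$ be consistent on $H-S$. Choose $Q$ with at most $k/r\le g$ interior vertices in $S$. Follow the branch that declares a prefix broken if it meets $S$ and otherwise pins it according to $\lambda$. This branch is not abandoned. Let $\rho''$ pin $Y\setminus S$ according to $\lambda$. Then $\operatorname{opt}_U(\rho'')\le|S\cap U|$ for each part $U$. So if the three calls succeed, the candidate has size at most $|S|$.

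It remains to bound the three gaps by $\mu$. Replacing $S\cap U$ by $Y$ and a minimum solution of $H[U]$ gives a solution of $H$. By the minimality of $S$,
$$\operatorname{opt}_U(\rho'')\le|S\cap U|\le\operatorname{oct}(H[U])+2r.\tag{2}$$
For $U=L$ and $U=R$ this is at most $k/2+2r\le\mu$. For $M$ we need the following claim.

**Claim.** $\operatorname{oct}(H[M])\le2\ell_M(\rho')+4r+4g(2g+3)$.

*Proof of Claim.* The vertices of $Q$ outside the pinned prefixes are covered by at most $2g+3$ light paths:

- The ends of $Q$ and the last vertex of each broken prefix are light for $\rho$.
- Each broken prefix without its last vertex, and the final remainder of $P$, is empty or light for the pinning current at that time.

Order their witnesses $I^1,\dots,I^q$ so that the associated pinnings satisfy $\rho=\rho_1\subseteq\dots\subseteq\rho_q\subseteq\rho'$. Start with a relaxed labeling attaining $\ell(\rho')$. For $i=q,\dots,1$, merge $I^i$ into the current labeling by Lemma 3.3 with the pinning $\rho_i$, which both respect. The result $J$ respects $\rho$, contains $N[Q]$ in its support, and satisfies
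$$f(J)\le\ell(\rho')+2g(2g+3).$$

The pinnings $\rho$ and $\rho'$ differ only on $M$. We can therefore combine a labeling attaining $\ell_M(\rho')$ on $M$ with one attaining $\ell_{L\cup R}(\rho)$ on $L\cup R$, giving $[-1,1]$ to the unpinned vertices of $Y$. This shows that $\ell(\rho')\le\ell_M(\rho')+\ell_{L\cup R}(\rho)+2r$. Also $f(J)\ge f_M(J)+\ell_{L\cup R}(\rho)$. Hence
$$f_M(J)\le\ell_M(\rho')+2r+2g(2g+3).$$

Delete from $M$ the at most $2f_M(J)$ vertices whose interval is not a point. In what remains, no edge joins a vertex of value $0$ to one of value $\pm1$. The vertices of value $\pm1$ are labeled consistently. Those of value $0$ lie outside $N[Q]$, so they induce a balanced graph by Lemma 3.2(4). ◁

By (2), the claim, and $\ell_M(\rho')\le\ell_M(\rho'')$, we have $\operatorname{opt}_M(\rho'')\le2\ell_M(\rho'')+6r+4g(2g+3)$. Therefore
$$\operatorname{opt}_M(\rho'')-\ell_M(\rho'')\le\tfrac12\operatorname{opt}_M(\rho'')+3r+2g(2g+3)\le\mu.\qquad∎$$

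## 4 A Subexponential Reduction to 3-SAT

In a digraph, an *$(A,B)$-cut* is a vertex set meeting every directed path from $A$ to $B$. It may contain vertices of $A\cup B$. The main lemma of this section provides containers for minimum cuts.

**Lemma 4.1.** *Let $D$ be a digraph, let $T_1,T_2$ be disjoint sets of $p$ vertices each, and let $1\le j\le p$. In deterministic time $2^{O(j\log(2p/j))+\operatorname{polylog}p}\,|V(D)|^{O(1)}$ we can compute $2^{O(j\log(2p/j))}$ vertex sets of size $O(p^2/j)$ with the following property. For all $A\subseteq T_1$ and $B\subseteq T_2$, one of the sets contains a minimum $(A,B)$-cut.*

### 4.1 Algorithm assuming Lemma 4.1

**Lemma 4.2.** *Let $H$ be any signed graph and let $1\le j\le k$. We can find a solution of size at most $k$, if one exists, in time $2^{O(j\log(2k/j))+\operatorname{polylog}k}n^{O(1)}$, using calls to 3-SAT on $O(k^2/j)$ variables.*

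*Proof.* By iterative compression [19], that is, by adding the vertices one at a time, we may assume that a solution $X$ of size $k+1$ is given. Flipping all signs at a vertex preserves solutions, so we may also assume that all edges of $H-X$ are positive.

Form $D$ from $H-X$ by directing each edge both ways. For $x\in X$ and $i=\pm1$, add a source $s_{x,i}$ and a sink $t_{x,i}$. For each edge $xv$ of sign $i$ with $v\notin X$, add the arcs $s_{x,i}v$ and $vt_{x,i}$. Apply Lemma 4.1 with the sources as $T_1$ and the sinks as $T_2$.

Let $S$ be a minimum solution, and let $\lambda$ be consistent on $H-S$. Put
$$A=\{s_{x,\lambda(x)}:x\in X\setminus S\},\qquad B=\{t_{x,-\lambda(x)}:x\in X\setminus S\}.$$
Outside $S$, the out-neighbors of $A$ have label $+1$ and the in-neighbors of $B$ have label $-1$. So $S\setminus X$ is an $(A,B)$-cut.

Conversely, take any $(A,B)$-cut $S'$. Delete from $H$ the set $S\cap X$ and the vertices corresponding to $S'$, where $s_{x,i}$ and $t_{x,i}$ correspond to $x$. Keep $\lambda$ on the rest of $X$. Label each other vertex $+1$ if it is reachable from $A\setminus S'$ in $D-S'$, and $-1$ otherwise. This labeling is consistent. Hence, after replacing the terminals in each container by $X$, some container $Z\supseteq X$ includes a minimum solution.

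To search $Z$, note that each component of $H-Z$ must receive a single label. For any two edges that enter the same component from vertices $u,u'\in Z$, add an edge $uu'$ whose sign is the product of their signs. Loops are allowed. Then remove $H-Z$. This preserves the solutions contained in $Z$.

On the resulting graph, the constraints (1) are clauses of width at most two on $2|Z|$ Boolean variables. We require at least $|Z|-k$ of these variables to be true. A linear-size counting circuit expresses this in 3-CNF with $O(|Z|)$ further variables. Self-reduction recovers a satisfying assignment. ∎

*Proof of Theorem 1.2.* We combine Lemmas 2.1 and 4.2. For Odd Cycle Transversal, Lemma 4.2 applies directly.

Suppose that ETH fails, and fix $\varepsilon>0$. Take $j=\lceil\eta k\rceil$, with $\eta>0$ so small that the overhead in Lemma 4.2 is $O(2^{\varepsilon k/2})n^{O(1)}$. Each formula has $O(k/\eta)$ variables, so it can be solved in time $O(2^{\varepsilon k/2})$.

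For (b), take $j=\lceil k/(\log k)^{1/4}\rceil$ for large $k$. The formulas have $O(k(\log k)^{1/4})$ variables. Both the overhead and the time per call then have exponent $O(k\log\log k/(\log k)^{1/4})$.

For the converse in (a) we reduce from Vertex Cover, in the manner of [4]. Let the input graph have edges $e_1,\dots,e_q$ and more than $k$ vertices, and use its vertices as colors. Take colorless vertices $s=v_0,\dots,v_q=t$. For $e_i=cd$, add two vertices colored $\{c\}$ and $\{d\}$, both adjacent to $v_{i-1}$ and $v_i$. This graph is outerplanar. Add one vertex that carries all colors and is adjacent to all colored vertices.

The result is planar, and every color is connected. It has an $s$-$t$ path with at most $k$ colors exactly when the input has a vertex cover of size at most $k$. Solving Vertex Cover in time $2^{\varepsilon k}n^{O(1)}$ for every $\varepsilon>0$ refutes ETH [8]. ∎

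### 4.2 Proof of Lemma 4.1

#### 4.2.1 Sketch of the Proof

We fix one minimum cut for each pair $(A,B)$ and show that these cuts have only $(O(p/j))^{2j}$ subsets of size $j$ outside the terminals. To do so, we assign a bilinear form to each vertex. One factor vanishes beyond the cut, as in [12]. The other is infinitesimally small before the cut, which removes the need for acyclicity in [7]. Products of these forms are then linearly independent, as in the zero-pattern argument of [20]. A fingerprint argument in the style of the container method [2, 21] finishes the proof.

#### 4.2.2 Small Subsets of Minimum Cuts

Put $T=T_1\cup T_2$. We use two earlier results.

- **Koana and Kumabe [10, Theorem 1.2].** In deterministic polynomial time one can compute a set of $O(p^3)$ vertices that contains $T$ and a minimum $(A,B)$-cut for all $A\subseteq T_1$ and $B\subseteq T_2$.
- **Gurjar et al. [6].** A linear representation of a transversal matroid, presented by a bipartite graph, can be computed in deterministic quasipolynomial time.

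We keep only the vertices given by the first result, adding an arc between two distinct kept vertices whenever a path through discarded vertices joins them. Minimum $(A,B)$-cuts of the new digraph are minimum cuts of the old one. So we may assume $|V(D)|=O(p^3)$.

Form $D'$ by adding, for each vertex $v$, a copy $v'$ with the same in-neighbors and no out-neighbors. Write $V'=V(D')$. We say that $P$ is *linked* to $Q$ if there are $|P|=|Q|$ disjoint paths from $P$ to $Q$ in $D'$. Paths of length zero are allowed.

**Lemma 4.3.** *In time $2^{\operatorname{polylog}p}$ we can compute a matrix $W$, indexed by $V'$ and supported on the arcs of $D'$, such that:*

1. *all principal submatrices of $\mathrm{Id}-W$ are nonsingular;*
2. *$(\mathrm{Id}-W)^{-1}[P,Q]$ is nonsingular whenever $P$ is linked to $Q$.*

*Proof.* Let $E$ be the zero–nonzero pattern consisting of the diagonal and the arcs of $D'$. Compute a representation of the transversal matroid presented by the pattern $[\mathrm{Id}\mid E]$, and row-reduce it to $[\mathrm{Id}\mid\Omega]$. A square submatrix of $\Omega$ is then nonsingular exactly when its pattern in $E$ has a perfect matching. In particular, $\Omega$ has pattern $E$. Scale its rows so that $\Omega=\mathrm{Id}-W$ with $W$ zero on the diagonal. The diagonal matchings give (1).

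Given disjoint paths from $P$ to $Q$, match each nonfinal path vertex to its successor and each vertex off the paths to itself. This shows that $\Omega[V'\setminus Q,V'\setminus P]$ is nonsingular. Jacobi's identity for complementary minors gives (2). ∎

Let $\tau$ be an indeterminate. Put $\Lambda=(\mathrm{Id}-W)^{-1}$ and $\Lambda_\tau=(\mathrm{Id}-\tau W)^{-1}$. Property (2) also holds for $\Lambda_\tau$, as we see by setting $\tau=1$. For vectors $x$ and $y$ supported on $T_1$ and $T_2$, and for $v\in V(D)$, define the bilinear form
$$q_v(x,y)=(x^{\mathsf T}\Lambda)_{v'}\cdot(\Lambda_\tau y)_v .$$
We write $O(\tau)$ for any rational function that vanishes at $\tau=0$.

For each pair $(A,B)$, fix a minimum cut $S$ for which the set of vertices reachable from $A\setminus S$ in $D-S$ is as small as possible. A *trace* is a subset of $S\setminus T$ for one of these cuts.

**Lemma 4.4.** *For every trace $J$ there are $x,y$ such that $q_v(x,y)$ is a nonzero constant for $v\in J$, and is $O(\tau)$ for every other $v\in V(D)$.*

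*Proof.* Let $J\subseteq S\setminus T$, where $S$ is the cut fixed for $(A,B)$. Let $R$ and $R'$ be the sets reachable from $A\setminus S$ in $D-S$ and $D'-S$, respectively. Fix $|S|$ disjoint $A$-$B$ paths. Each contains exactly one vertex of $S$. The following claim is from [12].

**Claim.** For each $v\in J$, some subset of $A$ is linked to $S\cup\{v'\}$.

*Proof of Claim.* Otherwise, by Menger's theorem, a set $Z$ with $|Z|\le|S|$ meets all paths from $A$ to $S\cup\{v'\}$. Then $Z$ meets each fixed path at or before $S$, so $Z\subseteq R\cup S$, and $Z$ is a minimum $(A,B)$-cut. Its reachable set avoids $S$ and hence lies in $R$. By the choice of $S$ it equals $R$, so $Z=S$. But following the fixed path toward $v$ and redirecting the last arc to $v'$ avoids $S$, a contradiction. ◁

*Choosing $x$.* Consider the space of vectors $x$ supported on $A$ for which $\varphi=x^{\mathsf T}\Lambda$ vanishes on $S$. By the claim and Lemma 4.3, for each $v\in J$ the functional $\varphi_{v'}$ is nonzero on this space. Choose $x$, independent of $\tau$, at which all these functionals are nonzero. Since $x$ is used only in the analysis, we may pass to an infinite extension field for this.

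Put $U=V'\setminus(R'\cup S)$. This set is disjoint from $A$ and receives no arc from $R'$. So $\varphi(\mathrm{Id}-W)=x^{\mathsf T}$ gives $\varphi_U(\mathrm{Id}-W)[U,U]=0$, and thus $\varphi_U=0$. If $v\notin R\cup S$, then $v'\in U$, and therefore $q_v(x,y)=0$ for every $y$.

*Choosing $y$.* The fixed paths link $S$ to a subset of $B$. So there is a vector $y$ supported on $B$, with entries rational in $\tau$, such that $\psi=\Lambda_\tau y$ equals $1$ on $J$ and $0$ on $S\setminus J$. The set $R'$ is disjoint from $B$, and all arcs leaving it end in $S$. Hence $(\mathrm{Id}-\tau W)\psi=y$ gives
$$\psi_{R'}=\tau\,(\mathrm{Id}-\tau W[R',R'])^{-1}\,W[R',S]\,\psi_S=O(\tau).$$
Thus $q_v(x,y)$ is a nonzero constant on $J$, zero on $S\setminus J$, and $O(\tau)$ on $R$. ∎

**Lemma 4.5.** *Let $d_i=\binom{p+i-1}{i}^2$. In time $d_j^{O(1)}2^{\operatorname{polylog}p}$ we can compute, for each $i\le j$, a family $\mathcal F_i$ of at most $d_i$ sets of size $i$ that includes every trace of size $i$.*

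*Proof.* Put $\mathcal F_0=\{\emptyset\}$. The *candidates* for $\mathcal F_i$ are the sets obtained by adding one new nonterminal vertex of $D$ to a member of $\mathcal F_{i-1}$. They include all traces of size $i$. For a candidate $J$ put $q_J=\prod_{v\in J}q_v$. This polynomial is homogeneous of degree $i$ in each of $x$ and $y$, so it lies in a space of dimension $d_i$ over the field of rational functions in $\tau$.

We select among the $q_J$ a basis of their span in which every $q_J$ has coefficients without a pole at $\tau=0$. To find it, multiply all $q_J$ by $\det(\mathrm{Id}-\tau W)^i$, so that their coordinates are polynomials in $\tau$ of degree at most $i|V'|$. Start with any basis, and fix a set of coordinates on which its determinant is nonzero. If some $q_J$ has a coefficient with a pole, exchange $q_J$ for the corresponding basis element. By Cramer's rule, this lowers the order of vanishing of the determinant at $\tau=0$. So there are at most $d_i\,i|V'|$ exchanges.

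Let $\mathcal F_i$ index the final basis. Let $J$ be a trace of size $i$, and evaluate at the point given by Lemma 4.4. Then $q_J$ is a nonzero constant. Every other candidate contains a vertex outside $J$, so its polynomial evaluates to $O(\tau)$. Hence $q_J$ is not a pole-free combination of the others, and $J\in\mathcal F_i$. ∎

#### 4.2.3 Finishing the Proof

*Proof of Lemma 4.1.* Put $\beta=(2ep/j)^2$, so that $|\mathcal F_j|\le d_j\le\beta^j$. Let $\deg J$ be the number of members of $\mathcal F_j$ containing $J$. For each $J$ with $|J|<j$ and $\deg J>0$, define
$$Z_J=\{v:\deg(J\cup\{v\})\ge\deg J/\beta\}.$$
Then $J\subseteq Z_J$, and double counting gives $|Z_J|\le j\beta=O(p^2/j)$. We output all sets $Z_J\cup T$, and also $F\cup T$ for every $F\in\mathcal F_i$ with $i<j$. There are at most $(2^j+j)\beta^j=2^{O(j\log(2p/j))}$ of these sets.

Let $S$ be the cut fixed for $(A,B)$, and put $S_0=S\setminus T$. If $|S_0|<j$, then $S_0\in\mathcal F_{|S_0|}$ and we are done. Otherwise every subset of $S_0$ of size at most $j$ has positive degree. Start with $J=\emptyset$. As long as $|J|<j$ and $S_0\not\subseteq Z_J$, add a vertex of $S_0\setminus Z_J$ to $J$.

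Each step divides $\deg J$ by more than $\beta$. After $j$ steps we would have $\deg J<1$, which is impossible. So the process stops with $S\subseteq Z_J\cup T$. ∎

**Remark.** The terminals and the at most $p^2$ vertices in $\mathcal F_1$ contain a minimum cut for every pair $(A,B)$. This is the quadratic cut-covering bound stated in the introduction. Also, random integer entries with $O(|V'|)$ bits satisfy Lemma 4.3 with high probability. So the randomized version of Lemma 4.1 needs neither [6] nor [10].
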